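\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,sectsty}
\usepackage[hidelinks]{hyperref}
\sectionfont{\centering\Large\mdseries\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremstar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{GIT-Stable Models of Plane Quartics: A Short Proof}
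\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth plane quartic with semistable reduction over a complete discretely valued field. A theorem of Schwegele says that $X$ has a GIT-stable plane model exactly when its stable reduction is non-hyperelliptic, and that this plane model then arises from the stable model by contracting the $1$-tails to cusps. We give a short proof, valid in every characteristic. It uses only Riemann--Roch on singular curves and textbook facts about arithmetic surfaces. It needs no list of reduction types, no structure theory of hyperelliptic stable curves, no embedding theorem for Gorenstein curves, and no stable hull.
\end{abstract}

\section*{Introduction}

By the theorem of Deligne and Mumford \cite{DM}, a smooth projective curve of genus at least $2$ over a discretely valued field acquires a stable model over some finite extension. This model is hard to find from an equation. For a plane quartic, the accessible models are the plane ones, and Geometric Invariant Theory (GIT) singles out those whose special fiber has at worst nodes and cusps. The two kinds of models are related as follows.

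\begin{theoremstar}[Main Theorem, Schwegele \cite{thesis}]
Let $X$ be a smooth plane quartic with stable model $\X$. Then $X$ has a GIT-stable plane model $\X_0$ if and only if $\X_s$ is non-hyperelliptic. In that case $\X$ is the least semistable model dominating $\X_0$. The map $\X_s\to\X_{0,s}$ sends the $1$-tails to cusps and is an immersion on their complement.
\end{theoremstar}

In characteristic zero, the birational relation between the corresponding moduli spaces was described by Hyeon and Lee \cite{HL}. For residue characteristic $p>7$, the reduction types were compared by van Bommel, Docking, Lercier and Lorenzo Garc\'ia \cite{BDLL}.

We know of two proofs of the theorem itself. The original one \cite{thesis} decomposes hyperelliptic stable curves at separating nodes and pairs, and sorts the stable curves of genus $3$ accordingly. It then twists the dualizing sheaf of $\X$ along the $1$-tails, uses reciprocity laws for residues on arithmetic surfaces to find the sections that lift, and applies the embedding theorems of Catanese \cite{Cat}. The converse rests on Liu's stable hull \cite{hull}. The later account of Schwegele, Stern and Wewers \cite{SSW} also proceeds through dualizing sheaves, canonical maps and the stable hull. It takes the structure theory of hyperelliptic stable curves, and a criterion for very ampleness, from the separate article \cite{hyp}.

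The proof given here replaces these ingredients by three short arguments.
\begin{enumerate}[label=(\arabic*)]
\item We contract the $1$-tails before looking for a map to the plane. A genus count shows that they become cusps. The line bundle to use is then simply the dualizing sheaf of the new model, and all its sections lift.
\item The canonical image of the cuspidal special fiber is a plane cycle of degree $4$. It is either reduced, and then the canonical map is an embedding, or twice a reduced conic, and then the trace yields a hyperelliptic involution. This treats all reduction types together.
\item By B\'ezout's theorem and the genus formula, each rational component of a GIT-stable quartic contains at least three singular points of the quartic. It therefore survives in the stable model.
\end{enumerate}

Several of the ideas are borrowed. Trading $1$-tails for cusps goes back to Schubert \cite{Schubert}; see also \cite{HH}. Step (1) is the usual construction of pseudostable limits, and our Lemma~\ref{lem:genus} is a form of the contraction lemma of Fedorchuk and Smyth \cite[Lemma 2.17, Proposition 2.23]{FS}. Testing hyperellipticity on the cuspidal curve is taken from \cite[Section 3.3]{thesis} and \cite[Theorem 4.13]{hyp}. Lemma~\ref{lem:free} is a special case of \cite[Theorem D]{Cat}, and for $3$-connected curves Proposition~\ref{prop:dichotomy} follows from \cite[Theorem 3.6]{CFHR}. We prove all these statements directly. Our contribution is the arguments in (2) and (3), and the observation that together with (1) they suffice.

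Section~\ref{sec:statement} fixes the definitions, lists the standard facts we use, and states the theorem precisely. Section~\ref{sec:hyp} carries out (2) over the residue field. Section~\ref{sec:proof} carries out (1) and (3) and completes the proof.

\paragraph{Conventions}
The field $k$ is algebraically closed, of any characteristic. A \emph{curve} $D$ over $k$ is reduced and projective, and its \emph{genus} is $g(D)=1-\chi(\OO_D)$. A \emph{subcurve} is a nonempty union of irreducible components. An \emph{involution} is an automorphism with $\sigma^2=\id$.

For a closed point $y\in D$, let $\tilde\OO$ be the normalization of $\OO_{D,y}$. We write $m_y$ for the number of branches and put $\delta_y=\dim_k\tilde\OO/\OO_{D,y}$. Nodes and cusps have $\delta_y=1$. Conversely, suppose that $m_y=\delta_y=1$. By Nakayama's lemma, $\OO_{D,y}$ contains no uniformizer of $(\tilde\OO,\m)$. So $\OO_{D,y}=k+\m^2$, and $y$ is a cusp.

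Suppose that $D$ has only nodes and cusps. Its dualizing sheaf $\omega_D$ is then invertible. Its sections are the differentials on the normalization whose only poles are simple poles with opposite residues above nodes, and double poles with residue zero above cusps \cite[Section 5.2]{Conrad}. If a subcurve $A$ meets the other components in $m$ points, then
\begin{equation}\label{eq:degree}
\deg\omega_D|_A=2g(A)-2+m.
\end{equation}

\section{Statement of Main Theorem}\label{sec:statement}

\subsection{Models of Curves}

A curve over $k$ is \emph{semistable} if it is connected and has only nodes, and \emph{stable} if moreover its dualizing sheaf is ample. A \emph{rational tree} is a semistable curve of genus $0$; all its components are isomorphic to $\PP^1_k$.

\begin{setup}\label{setup}
Let $K$ be a complete discretely valued field with valuation ring $\OO_K$, uniformizer $\pi$ and residue field $k$. Let $X$ be a smooth plane quartic over $K$. A \emph{model} of $X$ is a proper flat $\OO_K$-scheme $\Y$ whose generic fiber is identified with $X$. Its special fiber is denoted by $\Y_s$. A model \emph{dominates} another if the identity of $X$ extends to a morphism from the first to the second. We assume that $X$ has a stable model $\X$ over $\OO_K$, and put $C=\X_s$. Recall that every semistable model dominates $\X$.
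\end{setup}

We use four standard facts. A \emph{$(-n)$-curve} on a regular model is a component $\Gamma\simeq\PP^1_k$ of the special fiber with $\Gamma^2=-n$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:zariski} A model with reduced special fiber is normal. Let $\phi\colon\Y'\to\Y$ be a morphism of models with $\Y$ normal. Then $\phi_*\OO_{\Y'}=\OO_\Y$, the fibers of $\phi$ are connected, and $\phi$ is an isomorphism over the complement of the finitely many points whose fiber is a curve \cite[4.1.18, 4.4.3, 5.3.16]{Liu}. In particular, a morphism from $\Y'$ that is constant on the fibers of $\phi$ factors through $\phi$.
\item\label{F:contract} Let a proper subset of the components of the special fiber of a normal model be given. Since $\OO_K$ is henselian, there is a morphism to a normal projective model that contracts exactly these components \cite[Section 6.7, Proposition 4]{BLR}, \cite[8.3.36]{Liu}.
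\item\label{F:resolve} Every normal model $\Y$ has a minimal desingularization $\rho\colon\Z\to\Y$. Here $\Z$ is a regular model and $\rho$ contracts no $(-1)$-curve \cite[8.3.51, 9.3.32]{Liu}.
\item\label{F:minimal} A regular model $\Z$ without $(-1)$-curves is the minimal regular model. There is then a morphism $\Z\to\X$, which contracts exactly the $(-2)$-curves \cite[9.3.8, 9.3.21, 10.3.34]{Liu}.
\end{enumerate}

\subsection{Plane Quartics and Hyperelliptic Reduction}

The following definitions agree with those of \cite{thesis}. For the link between the first one and GIT, see \cite[p.~80]{GIT}.

\begin{definition}\label{def:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item A \emph{plane model} of $X$ is a model that is a closed subscheme of $\PP^2_{\OO_K}$. It is \emph{GIT-stable} if its special fiber, a plane quartic, is reduced with only nodes and cusps.
\item A stable curve $C$ is \emph{hyperelliptic} if it has an involution $\sigma$ such that $C/\gen\sigma$ is a rational tree and, unless $\Char k=2$, the fixed points of $\sigma$ are isolated.
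\item A \emph{$1$-tail} of $C$ is an irreducible component of genus $1$ that meets the other components in exactly one point.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
In Setup~\ref{setup}, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The curve $C$ is non-hyperelliptic.
\item The quartic $X$ has a GIT-stable plane model $\X_0$.
\end{enumerate}
If they hold, then $\X_0$ is unique up to isomorphism, and $\X$ is the unique minimal semistable model dominating it. The morphism $\phi\colon\X\to\X_0$ contracts each $1$-tail of $C$ to a cusp of $\X_{0,s}$, and this is a bijection between $1$-tails and cusps. It maps the complement of the $1$-tails isomorphically onto the complement of the cusps.
\end{theorem}

\section{Hyperelliptic Curves}\label{sec:hyp}

In this section $C$ is any stable curve of genus $3$ over $k$. We attach to it a cuspidal curve $C'$ and show that $\omega_{C'}$ is very ample exactly when $C$ is non-hyperelliptic.

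\subsection{The Cuspidal Curve and Its Canonical Map}

Let $E_1,\dots,E_r$, with $r\ge0$, be the $1$-tails of $C$. They are pairwise disjoint, since two that met would form all of $C$ and give genus $2$. The other components form a connected curve $C_c$ of genus $3-r$, the \emph{core}. It meets the $E_i$ in distinct smooth points $x_i$ of $C_c$. Replacing each local ring $\OO_{C_c,x_i}$ by $k+\m_{x_i}^2$ defines a curve $C'$ with $r$ cusps and a homeomorphism
\[
\nu\colon C_c\to C'.
\]
The curve $C'$ is connected of genus $3$, so $h^0(\omega_{C'})=3$ and $\deg\omega_{C'}=4$. Moreover $\omega_{C'}$ is ample, because $\nu^*\omega_{C'}\simeq\omega_C|_{C_c}(\sum x_i)$.

\begin{lemma}\label{lem:connected}
If $C'=A\cup B$ for subcurves without common component, then $|A\cap B|\ge2$.
\end{lemma}

\begin{proof}
Suppose that $A\cap B$ is one point. Adding each $1$-tail to the side where it is attached, we write $C$ as a union of two subcurves meeting in one node. By \eqref{eq:degree}, the degrees of $\omega_C$ on them are odd. They are also positive with sum $4$, so one of them is $1$. That subcurve has genus $1$, and it is irreducible because $\omega_C$ is ample. So it is a $1$-tail. This is absurd, as it contains a component of the core.
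\end{proof}

\begin{lemma}\label{lem:free}
The linear system $|\omega_{C'}|$ has no base point.
\end{lemma}

\begin{proof}
Let $y$ be a singular point, and let $C''$ be the partial normalization of $C'$ at $y$. It has genus $2$ and is connected by Lemma~\ref{lem:connected}. The sections of $\omega_{C'}$ vanishing at $y$ form the space $H^0(\omega_{C''})$, which has dimension $2<3$.

Now suppose that a smooth point $y$, on the component $\Gamma$, is a base point. By Riemann--Roch, $h^0(\OO_{C'}(y))=2$. So some function $f$ has a simple pole at $y$ and no other pole. It maps $\Gamma$ isomorphically onto $\PP^1_k$; in particular $\Gamma\ne C'$. Let $A$ be a connected component of the union of the other components. Since $f$ is constant on $A$ and injective on $\Gamma$, the two meet in only one point. This contradicts Lemma~\ref{lem:connected}.
\end{proof}

The canonical map is therefore a morphism $\Phi\colon C'\to\PP^2_k$. It is finite because $\omega_{C'}$ is ample, and its image lies in no line.

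By a \emph{double cover} of a reduced conic $Q$ we mean a finite flat morphism of degree $2$ from a curve onto $Q$ that is \'etale over the singular point of $Q$, if there is one.

\begin{proposition}\label{prop:dichotomy}
The map $\Phi$ is a closed immersion or a double cover of a reduced conic.
\end{proposition}

\begin{proof}
The cycle $\Phi_*[C']$ has degree $4$. If it is reduced, then $\Phi$ is birational onto a reduced quartic $D$. The cokernel of $\OO_D\hookrightarrow\Phi_*\OO_{C'}$ then has length $g(D)-g(C')=0$, so $\Phi$ is a closed immersion. If the cycle is twice a smooth conic, then $\Phi$ is a double cover, since a finite map from a curve to a smooth curve is flat.

It remains to treat the case $\Phi_*[C']\ge2L$ for a line $L$. Let $A$ be the union of the components mapping to $L$, and let $B\neq\emptyset$ be the union of the others. An equation of $L$ gives a nonzero section of $\omega_{C'}$ that vanishes on $A$. Its residues at $A\cap B$ are zero, so it is a section of $\omega_B$. By duality, $H^1(\OO_B)\ne0$.

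The cycle $\Phi_*[B]$ has degree at most $2$. If it were reduced, then $B$ would map birationally onto a line or conic $D$, and $H^1(\OO_D)=0$ would surject onto $H^1(\OO_B)$. Hence $\Phi_*[B]=2L'$ for a line $L'\ne L$, and both $A\to L$ and $B\to L'$ are flat of degree $2$. Their fibers over $L\cap L'$ contain $A\cap B$. By Lemma~\ref{lem:connected}, both fibers are therefore reduced and equal to $A\cap B$. So at each point of $A\cap B$, the two formal branches of $C'$ map isomorphically onto those of $L\cup L'$. Thus $C'\to L\cup L'$ is \'etale there, and it is a double cover.
\end{proof}

\subsection{Double Covers and Involutions}

\begin{lemma}\label{lem:trace}
Let $h\colon D\to Q$ be a double cover of a reduced conic, with $D$ semistable. Then $D$ has an involution $\sigma$ such that $D/\gen\sigma$ is a rational tree. Its fixed points are the points where $h$ is not \'etale, and they are isolated unless $\Char k=2$.
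\end{lemma}

\begin{proof}
Define $\sigma$ on $h_*\OO_D$ by $s\mapsto\Tr(s)-s$. Locally on $Q$ we have $h_*\OO_D=\OO_Q[w]/(w^2-aw+b)$, and $\sigma$ is the algebra involution $w\mapsto a-w$. Its fixed points are the zeros of $2w-a$, which are the points where $h$ is not \'etale.

If these are finite in number, then $2w-a$ is not a zero divisor. An element $\alpha+\beta w$ with $\alpha,\beta\in\OO_Q$ is then invariant only for $\beta=0$, so $D/\gen\sigma=Q$.

Otherwise $h$ is inseparable on some component of $D$. Then $\Char k=2$, the conic is smooth, and that component is all of $D$. The normalization of $D$ is purely inseparable over $Q$, so it is isomorphic to $\PP^1_k$ and maps bijectively to $Q$. Hence $D$ has no node. Thus $D\simeq\PP^1_k$ and $\sigma=\id$, and the quotient is again a rational tree.
\end{proof}

\begin{proposition}\label{prop:criterion}
The sheaf $\omega_{C'}$ is very ample if and only if $C$ is non-hyperelliptic.
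\end{proposition}

\begin{proof}
Suppose first that $\omega_{C'}$ is not very ample. By Proposition~\ref{prop:dichotomy}, $\Phi$ is a double cover of a reduced conic $Q$. Only nodes lie over a singular point of $Q$, so $\Phi\circ\nu\colon C_c\to Q$ is a double cover too. It is ramified at each $x_i$, because $\nu$ is. By Riemann--Roch, $E_i$ carries a function with polar divisor $2x_i$. This is a double cover of $\PP^1_k$ ramified at $x_i$.

Lemma~\ref{lem:trace} now gives involutions of $C_c$ and of the $E_i$ that fix the points $x_i$. They glue to an involution $\sigma$ of $C$, whose fixed points are isolated unless $\Char k=2$. Locally, an invariant function on $C$ consists of invariant functions on the pieces that agree at the $x_i$. So $C/\gen\sigma$ arises from $C_c/\gen\sigma$ by attaching the $E_i/\gen\sigma$ transversally at the images of the $x_i$. These images are distinct. They are smooth points of the pieces, because invariants of a normal ring form a normal ring. Hence $C/\gen\sigma$ is a rational tree, and $C$ is hyperelliptic.

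Conversely, let $\sigma$ be as in Definition~\ref{def:main}(2), with quotient $q\colon C\to T$. If $\sigma(E_i)\ne E_i$, these two $1$-tails are disjoint. Then $q$ is \'etale along $E_i$ and injective on it, so it embeds $E_i$ in the rational tree $T$. This is impossible. So $\sigma$ preserves $E_i$, the point $x_i$, and the component $\Gamma_i$ of $C_c$ through $x_i$.

Choose a component $\Gamma$ of $C_c$ and a general point $P\in\Gamma$. Then $q$ is \'etale at $P$ and $\sigma P$, and $\sigma P=P$ only if $\sigma|_\Gamma=\id$. By Riemann--Roch, $T$ carries a function $f$ whose only pole is a simple one at $q(P)$. Put
\[
u=\begin{cases} f\circ q&\text{if }\sigma|_\Gamma\ne\id,\\ (f\circ q)^2&\text{if }\sigma|_\Gamma=\id.\end{cases}
\]
In both cases $u$ is invariant and has polar divisor $P+\sigma P$.

We claim that $u|_{\Gamma_i}\in k+\m_{x_i}^2$ for every $i$. If $\sigma|_{\Gamma_i}\ne\id$, then $\sigma$ acts nontrivially on $\widehat\OO_{\Gamma_i,x_i}$, so the invariant function $u-u(x_i)$ is not a uniformizer. If $\sigma|_{\Gamma_i}=\id$, then $\Char k=2$. In that case either $\Gamma_i=\Gamma$ and $u$ is a square, or $u$ has no pole on $\Gamma_i$ and is constant there. This proves the claim.

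Thus $u|_{C_c}$ descends to $C'$, and Riemann--Roch gives
\[
h^0\bigl(\omega_{C'}(-P-\sigma P)\bigr)=h^0\bigl(\OO_{C'}(P+\sigma P)\bigr)\ge2 .
\]
If $\omega_{C'}$ were very ample, the left side would be $3-2=1$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We return to Setup~\ref{setup}. We construct a model $\X'$ with special fiber $C'$, embed it in the plane when $C$ is non-hyperelliptic, and show that no other model can be GIT-stable.

\subsection{Contractions of the Stable Model}

One genus count serves both directions of the theorem.

\begin{lemma}\label{lem:genus}
Let $\phi\colon\X\to\Y$ be a morphism to a normal model. Then $\Y_s$ is reduced. If $y\in\Y_s$ is a point whose reduced fiber $E=\phi^{-1}(y)$ is a curve, then
\[
E\text{ is a $1$-tail}\iff y\text{ is a cusp of }\Y_s\iff\delta_y\le1 .
\]
\end{lemma}

\begin{proof}
By \ref{F:zariski}, $\phi$ is an isomorphism outside a finite set $\Sigma\subset\Y_s$, so $\Y_s$ is generically reduced. As a Cartier divisor on a normal scheme, it has no embedded points. Hence it is reduced.

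Glue $\X\setminus E$ to the open set $(\Y\setminus\Sigma)\cup\{y\}$ along $\Y\setminus\Sigma$. The result is proper over $\Y$, so it is a normal model. It is dominated by $\X$ and agrees with $\Y$ near $y$. We may therefore assume that $\Sigma=\{y\}$.

Let $B$ be the union of the components of $C$ not in $E$. The map $B\to\Y_s$ is finite and is an isomorphism away from $y$. The preimage of $y$ is $B\cap E$, which consists of smooth points of $B$. So $B$ is the partial normalization of $\Y_s$ at $y$, and $m_y=|B\cap E|$. Consequently
\[
\chi(\OO_{\Y_s})=\chi(\OO_B)-\delta_y,\qquad
\chi(\OO_C)=\chi(\OO_B)+\chi(\OO_E)-m_y .
\]
By flatness, both sides equal $\chi(\OO_X)$. With \eqref{eq:degree} and the stability of $C$, we obtain
\[
\delta_y=g(E)+m_y-1,\qquad 2\delta_y-m_y=\deg\omega_C|_E>0 .
\]
If $E$ is a $1$-tail, then $m_y=\delta_y=1$, so $y$ is a cusp. A cusp has $\delta_y\le1$. Finally, if $\delta_y\le1$, the inequality forces $\delta_y=m_y=1$. Then $g(E)=1$ and $\deg\omega_C|_E=1$, so $E$ is irreducible and is a $1$-tail.
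\end{proof}

\subsection{\texorpdfstring{Contracting $1$-Tails}{Contracting 1-Tails}}\label{sec:contract}

By \ref{F:contract}, there is a morphism
\[
\phi\colon\X\to\X'
\]
to a normal projective model that contracts exactly the $1$-tails. By the last assertion of \ref{F:zariski}, any normal model obtained from $\X$ by contracting exactly these components is isomorphic to $\X'$.

The fibers of $\phi$ are connected and the $1$-tails are disjoint, so each $E_i$ is a whole fiber. By Lemma~\ref{lem:genus}, the points $\phi(E_i)$ are distinct cusps of the reduced curve $\X'_s$. Over their complement, $\phi$ is an isomorphism. Hence $C_c\to\X'_s$ is the partial normalization at these cusps, and
\[
\X'_s\simeq C'.
\]

\begin{proposition}\label{prop:embed}
If $C$ is non-hyperelliptic, then $\X'$ is isomorphic to a GIT-stable plane model.
\end{proposition}

\begin{proof}
The fibers of $\X'$ are local complete intersections. So $\omega_{\X'/\OO_K}$ is invertible and restricts to $\omega_X$ and $\omega_{C'}$ \cite[Section 6.4]{Liu}. The module $M=H^0(\X',\omega_{\X'/\OO_K})$ is free of rank $h^0(\omega_X)=3$. The map $M/\pi M\to H^0(\omega_{C'})$ is injective, hence bijective.

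By Lemma~\ref{lem:free}, a basis of $M$ has no common zero on $C'$, and so by properness none on $\X'$. It defines a morphism $\psi\colon\X'\to\PP^2_{\OO_K}$ that is the canonical map on each fiber. On $X$ this is a closed immersion because $X$ is a plane quartic, and on $C'$ it is one by Proposition~\ref{prop:criterion}. So $\psi$ is finite, and it is a closed immersion by Nakayama's lemma. The special fiber $C'$ has only nodes and cusps.
\end{proof}

\subsection{From a GIT-Stable Model to the Stable Model}

\begin{proposition}\label{prop:unique}
Every GIT-stable plane model $\X_0$ of $X$ is isomorphic to $\X'$.
\end{proposition}

\begin{proof}
Put $C_0=\X_{0,s}$. Distinct components of $C_0$ meet only in nodes, so B\'ezout's theorem gives:
\begin{equation}\label{eq:bezout}
\text{a component of degree $d<4$ meets the others in $d(4-d)\ge3$ points.}
\end{equation}
If $C_0$ is irreducible of geometric genus $0$, then $\sum\delta_y=3$, so it has three singular points. In all cases, a component of geometric genus $0$ contains at least three singular points of $C_0$.

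The model $\X_0$ is normal by \ref{F:zariski}. Let $\rho\colon\Z\to\X_0$ be its minimal desingularization, and let $\Gamma\simeq\PP^1_k$ be a component of $\Z_s$ that $\rho$ does not contract. Then $\Gamma$ has multiplicity one in $\Z_s$ and is the normalization of a component of $C_0$. So at least three points $z\in\Gamma$ lie over singular points of $C_0$.

Each such $z$ lies on a second component of $\Z_s$. This is clear if the connected fiber of $\rho$ through $z$ is a curve. Otherwise $\rho$ is an isomorphism near $z$, so $\Z_s$ is reduced and singular at $z$, whereas $\Gamma$ is smooth. It follows that
\[
0=\Gamma\cdot\Z_s\ge\Gamma^2+3 .
\]

Thus $\rho$ contracts every $(-1)$-curve and every $(-2)$-curve of $\Z$. By \ref{F:resolve}, $\Z$ has no $(-1)$-curve at all. By \ref{F:minimal}, there is a morphism $\Z\to\X$ that contracts only $(-2)$-curves. The map $\rho$ is constant on its fibers, so by \ref{F:zariski} it induces a morphism $\X\to\X_0$.

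Every closed point of $C_0$ has $\delta_y\le1$. By Lemma~\ref{lem:genus}, the morphism $\X\to\X_0$ contracts only $1$-tails. Suppose that some $1$-tail is not contracted. It is disjoint from the contracted ones, so its image is a component of $C_0$ that meets the others in exactly one point. This contradicts \eqref{eq:bezout}. So exactly the $1$-tails are contracted, and $\X_0\simeq\X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:embed} shows that (i) implies (ii). Now let $\X_0$ be a GIT-stable plane model. By Proposition~\ref{prop:unique}, $\X_0\simeq\X'$, which proves uniqueness. It also shows that $C'$ is a plane quartic. By adjunction, $\omega_{C'}\simeq\OO_{C'}(1)$ is very ample, so (i) holds by Proposition~\ref{prop:criterion}.

The morphism $\phi\colon\X\to\X'\simeq\X_0$ has the stated properties by Section~\ref{sec:contract}. Finally, $\X$ dominates $\X_0$ and is dominated by every semistable model. So it is the unique minimal semistable model dominating $\X_0$.
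\end{proof}

\subsection{Final Remarks}

The same construction accounts for two further observations made in \cite{thesis}.

\begin{remark}[Hyperelliptic reduction]
The morphism $\psi$ in the proof of Proposition~\ref{prop:embed} also exists when $C$ is hyperelliptic. It is finite and birational onto a plane model. The special fiber of that model is therefore the divisor $\Phi_*[C']=2Q$, where $Q$ is the reduced conic of Proposition~\ref{prop:dichotomy}. The double smooth conic of \cite[Section 3.3]{thesis} and the pair of double lines in \cite[Section 3.5]{thesis} are thus the only two possibilities.
\end{remark}

\begin{remark}[Perfect residue fields]
The theorem holds over any discrete valuation ring $R$ with perfect residue field over which the stable model exists, if the statements on special fibers are read geometrically. To see this, let $R'$ be the completed strict henselization of $R$, and form $\X'$ over $R'$. The union of the $1$-tails is Galois-stable, so it descends to a closed subset of $\X$. Let $U$ be its complement and put $M=H^0(U,\omega_{\X/R})$. Flat base change and the normality of $\X'$ give
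\[
M\otimes_RR'=H^0(\X',\omega_{\X'/R'}).
\]
So $M$ is free of rank $3$, and the plane model defined by a basis of $M$ becomes $\psi(\X')$ over $R'$. Hence (i) implies (ii). The other assertions follow by base change to $R'$. Here we use that domination of models descends, because the closure of the graph of $\id_X$ commutes with the faithfully flat extension $R\to R'$.
\end{remark}

Our proof assumes that the stable model exists over the given field. For finding such a field and resolving the cusps explicitly, we refer to \cite{SSW,Wewers}.

\end{document}
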